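\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\pyr}{\operatorname{pyr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{exmp}{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Omnitruncated Faces and the Rank of Poset Associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Devadoss, Forcey, Reisdorf and Showers attached a simple polytope $\K P$ to every finite poset $P$, and found by computer that rank three posets yield a polytope which rank two posets do not. We prove that every rank yields new polytopes, even among face posets of CW-complexes. This follows from a classification: the omnitruncation of a polytope $Q$ is a face of a poset associahedron if and only if $Q$ or its polar is built from points by joins and products, and the least rank needed is determined by how often the two operations alternate. In particular, the only irreducible Coxeter permutohedra that occur as faces are those of types $A$ and $B$.
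\end{abstract}

\maketitle

\baselineskip=15pt

\section{Background}
\subsection{}

Many simple polytopes have faces indexed by systems of nested connected sets. Graph associahedra \cite{cd} arise this way from graphs, pseudograph associahedra \cite{cdf} from graphs with multiple edges, and nestohedra \cite{pos, zel} from building sets. Devadoss, Forcey, Reisdorf and Showers \cite{dfrs} placed these in a single family, the \emph{poset associahedra} $\K P$. Applied to the face poset of a CW-complex, their construction extends the graph associahedron to complexes of any dimension. (The polytopes of Galashin \cite{gal} share the name, but are different objects.)

The earlier families all come from posets of rank two, that is, posets with no chain of three elements. The construction could therefore be less general than it looks, since very different posets can give the same polytope. This issue is raised in \cite[Section 4]{dfrs}, where a computer enumeration shows that one 4-dimensional polytope of rank three has no presentation of rank two. That method gives no reason for the phenomenon, and it leaves open whether some fixed rank produces every poset associahedron.

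\subsection{}

We show that no fixed rank does, by finding a lower bound for the rank that can be read from the face lattice of $\K P$. The bound comes from the faces of $\K P$ that are omnitruncations of other polytopes, and we determine exactly which omnitruncations occur in each rank. The proofs use no computation. They treat only faces of this special kind: we do not classify all poset associahedra up to combinatorial equivalence, and we do not know the least dimension in which a given rank is needed.

Two familiar ideas are used. Faces of nested set polytopes split into products, as in \cite{cd, pos}, and a simple polytope with even 2-faces can be studied through a coloring of its facets, as in \cite{jos}. Omnitruncations also appear as the extreme case of the facial nested complexes of Mantovani, Padrol and Pilaud \cite{mpp}. Those complexes start from a polytope, whereas our task is to recover a hidden polytope from a nested complex.

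Section~\ref{s:posets} gives the definitions and the two main theorems. Section~\ref{s:construct} relates faces to intervals of lower sets and constructs the omnitruncated faces. Section~\ref{s:family} derives the hierarchy of ranks and other consequences, and Section~\ref{s:proof} proves that there are no further omnitruncated faces.

\section{Posets} \label{s:posets}
\subsection{}

We recall the notions of \cite{dfrs}. Let $P$ be a finite nonempty poset. Its \emph{rank} is the largest number of elements in a chain. For $x \in P$, put $\partial x = \{y \in P : y \prec x\}$. A \emph{bundle} is a class of elements having the same $\partial x$, and we write $\partial B$ for this common set. The minimal elements form one bundle, and we call all the others \emph{upper} bundles.

\begin{defn}
Let $\F(P)$ be the collection of lower sets $L$ of $P$ that meet every upper bundle $B$ with $\partial B \subseteq L$, ordered by inclusion. It consists of the empty set and the \emph{filled} lower sets of \cite{dfrs}. A \emph{tube} is a nonempty connected member of $\F(P)$. A \emph{tubing} is a family of tubes, any two nested or disjoint, whose union is not $P$, and such that the union of each subfamily lies in $\F(P)$.
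\end{defn}

Thus $L \in \F(P)$ meets an upper bundle $B$ if and only if $\partial B \subseteq L$. An element of $B$ is comparable to every element of $\partial B$, so any union of components of $L$ again lies in $\F(P)$. Note also that disjoint lower sets have no relations between them. The following is the only fact about $\K P$ that we assume.

\begin{thm}[\cite{dfrs}] \label{t:dfrs}
If $P$ has $n$ elements and $b$ bundles, then the tubings of $P$, ordered by reverse inclusion, form the poset of nonempty faces of a convex polytope $\K P$ of dimension $n-b$.
\end{thm}

Every subfamily of a tubing is a tubing, so $\K P$ is simple, and the face given by a tubing $T$ has codimension $|T|$. Throughout, polytopes are considered up to combinatorial equivalence, and a polytope counts as one of its own faces.

\subsection{}

The \emph{omnitruncation} $\Omega(Q)$ of a polytope $Q$ is the simple polytope obtained by truncating all proper faces of $Q$ in order of increasing dimension. The boundary of its polar is the barycentric subdivision of the boundary of $Q$; see \cite{es}. So the facets of $\Omega(Q)$ are the nonempty proper faces of $Q$, and a set of facets intersects when the corresponding faces form a chain. The polar $Q^*$ has the same omnitruncation as $Q$.

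Recall that a face of a \emph{join} $Q_1 * Q_2$ is given by a pair of faces, either of which may be empty, while a nonempty face of a \emph{product} $Q_1 \times Q_2$ is given by a pair of nonempty faces.

\begin{defn}
Let $\C_1$ be the class of simplices, including the point. Let $\C_{k+1}$ be the class of joins of products of members of $\C_k$, where a join or a product may have a single term.
\end{defn}

These classes increase with $k$, and each is closed under taking nonempty faces. Our first main result is the classification.

\begin{thm} \label{t:main}
Let $k \geq 2$, and let $Q$ be a polytope of dimension at least two. Then $\Omega(Q)$ is a face of $\K P$ for some poset $P$ of rank at most $k$ if and only if $Q$ or $Q^*$ belongs to $\C_k$.
\end{thm}

The second says that each rank, and each dimension of cells, contributes new polytopes.

\begin{thm} \label{t:rank}
For every $r \geq 2$ there is a finite CW-complex of dimension $r-1$, with face poset $P_r$ of rank $r$, such that the $2r$-dimensional polytope $\K P_r$ is not a face of $\K P$ for any poset $P$ of rank less than $r$.
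\end{thm}

\begin{exmp}
The polygons in the classes $\C_k$ are the triangle and the square. Their omnitruncations are the hexagon and the octagon, and the latter is the face used in \cite{dfrs} to separate poset associahedra from generalized permutohedra. In dimension three the classes contain the tetrahedron, the square pyramid, the triangular prism and the cube, all of which lie in $\C_2$. In dimension four, the prism over the square pyramid lies in $\C_3$, and we will see that its omnitruncation, which has $256$ vertices, requires rank three.
\end{exmp}

\section{Constructions} \label{s:construct}
\subsection{}

Let $T$ be a family of tubes, any two nested or disjoint, whose union is not $P$. The \emph{nodes} of $T$ are its tubes together with $P$. The \emph{parent} of $t \in T$ is the smallest node properly containing $t$, and $t$ is a \emph{child} of that node. Tubes with the same parent are \emph{siblings}. Write $W_s$ for the union of the children of a node $s$. The children are the components of $W_s$, and $W_s \neq s$.

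\begin{lem} \label{l:local}
The family $T$ is a tubing if and only if $W_s \in \F(P)$ for every node $s$.
\end{lem}

\begin{proof}
Necessity is part of the definition. For the converse, suppose the union of a subfamily contains $\partial B$ for an upper bundle $B$. It suffices to show that a single member of the subfamily contains $\partial B$, since that tube then meets $B$. Let $s$ be the smallest node containing $\partial B$. If no member contains $\partial B$, then each member meeting $\partial B$ is properly contained in $s$, and so $\partial B \subseteq W_s$. Hence some child of $s$ contains an element of $B$. Being a lower set, that child contains $\partial B$, contrary to the choice of $s$.
\end{proof}

For a tubing $T$, let $\Delta(T)$ be the simplicial complex formed by the sets $N$ of tubes outside $T$ for which $T \cup N$ is a tubing. It is the boundary complex of the polar of the face given by $T$. For a node $s$ of $T$, let $\Delta_s(T)$ be the subcomplex induced on those vertices $t$ whose parent in $T \cup \{t\}$ is $s$. For $L$ in the open interval $(W_s, s)$ of $\F(P)$, let $N(L)$ be the set of components of $L$ that are not children of $s$.

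\begin{prop} \label{p:piece}
Let $T$ be a tubing.
\begin{enumerate}
\item The complex $\Delta(T)$ is the join of the complexes $\Delta_s(T)$.
\item The map $L \mapsto N(L)$ is a bijection from $(W_s,s)$ to the set of nonempty simplices of $\Delta_s(T)$ whose members are pairwise disjoint.
\item If every $N(L)$ is a single tube, then $\Delta_s(T)$ is isomorphic to the order complex of $(W_s,s)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Choose a simplex $N_s$ of $\Delta_s(T)$ for each node $s$, and take $t \in N_s$ and $t' \in N_{s'}$ with $s \neq s'$. If $s$ and $s'$ are disjoint, so are $t$ and $t'$. If $s' \subset s$, then $t$ either contains $s'$ or is disjoint from it, and so it contains or is disjoint from $t'$. In the family $T \cup \bigcup_s N_s$, the node $s$ and the tubes of $N_s$ have the same children as they do in $T \cup N_s$. Now apply Lemma~\ref{l:local}.

(2) Let $L \in (W_s,s)$. Every child of $s$ lies in a component of $L$, and $N(L)$ is nonempty because $L \neq W_s$. In $T \cup N(L)$ the children of $s$ have union $L$, and the children of each tube of $N(L)$ form a subfamily of $T$. By Lemma~\ref{l:local}, $N(L)$ is a simplex of $\Delta_s(T)$. Conversely, let $N$ be a nonempty simplex with disjoint members, and let $L$ be the union of $W_s$ and the members of $N$. This is the union of the children of $s$ in the tubing $T \cup N$. So $L \in (W_s, s)$ and $N(L) = N$.

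(3) Write $N(L) = \{t_L\}$, so that $L = W_s \cup t_L$. By (2), no simplex has two disjoint members. Thus every simplex is a chain of tubes, and comes from a chain in $(W_s,s)$. Conversely, take a chain $W_s = L_0 \subset L_1 \subset \dots \subset L_m \subset s$. For $i \geq 1$, the tube $t_{L_i}$ is connected and not contained in $W_s$, so it lies in $t_{L_{i+1}}$. After all these tubes are added to $T$, the children of $s$ have union $L_m$, and the children of $t_{L_{i+1}}$ are components of $L_i$. So Lemma~\ref{l:local} applies again.
\end{proof}

\subsection{}

We next describe the classes $\C_k$ combinatorially.

\begin{defn}
A \emph{scheme} is a finite set $X$ partitioned into nonempty \emph{blocks}. One block is the \emph{root}. Every other block $B$ has an \emph{anchor} $a(B) \in X$, and repeatedly passing from a block to the block of its anchor leads to the root. The \emph{height} of $X$ is the largest number of blocks on such a path. A subset $A \subseteq X$ is \emph{admissible} if, for every block $B$ other than the root, $A$ meets $B$ exactly when $a(B) \in A$.
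\end{defn}

Define a polytope for each block recursively, by
$$Q_B \ = \ \mathop{\mbox{\Large $*$}}_{x \in B} \ \prod_{a(B') = x} Q_{B'},$$
where an empty product is a point. Let $Q(X)$ be the polytope of the root. From the description of faces of joins and products, induction on height gives two facts: the admissible subsets of $X$ form the face lattice of $Q(X)$, and the polytopes $Q(X)$ with $X$ of height at most $k$ are exactly the members of $\C_k$.

Schemes arise from intervals of $\F(P)$. Fix $W \subsetneq S$ in $\F(P)$. An element $x \in S - W$ is \emph{free} if $\partial x \subseteq W$. Every element of $S-W$ lies weakly above a free one. The elements of $S-W$ that are not free lie in the upper bundles that meet $S$ but not $W$, which we call \emph{new}. A new bundle is \emph{branching} if it has at least two elements in $S$. The \emph{choices} are the free elements and the elements of $S$ in branching bundles.

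\begin{lem} \label{l:choice}
Let $L \in [W,S]$, and let $Z \subseteq S$ be a lower set. If $L$ contains every choice in $Z$, then $Z \subseteq L$. In particular, $L$ is determined by the choices it contains.
\end{lem}

\begin{proof}
Otherwise take a minimal $x \in Z - L$. It is not a choice and not in $W$, so it is the only element of $S$ in a new bundle $B$. But $\partial B \subseteq L$, so $L$ meets $B$, and thus $x \in L$.
\end{proof}

\begin{prop} \label{p:lattice}
The interval $[W,S]$ is a lattice if and only if, for every branching bundle $B$, the choices in $\partial B$ have a greatest element $a(B)$. In that case the choices form a scheme $X$, whose root is the set of free elements and whose other blocks are the sets $B \cap S$ for branching $B$. The interval is then the face lattice of $Q(X)$, and the height of $X$ is at most the rank of $P$.
\end{prop}

\begin{proof}
Suppose the elements $a(B)$ exist. They define a scheme, and a path of blocks gives a chain in $P$, which bounds the height. By Lemma~\ref{l:choice}, a set $L \in [W,S]$ contains $\partial B$ exactly when it contains $a(B)$. So the choices in $L$ form an admissible set. Conversely, given an admissible set $A$, let
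$$L \ = \ W \ \cup \ \{y \in S - W : \mbox{every choice $x \preceq y$ lies in $A$}\}.$$
This is a lower set whose choices are the elements of $A$. Let $B$ be an upper bundle with $\partial B \subseteq L$. If $B$ is not new, it meets $W$. If it is branching, it meets $A$. Otherwise its unique element in $S$ lies in $L$ by the formula. Hence $L \in [W,S]$, and by Lemma~\ref{l:choice} the interval is isomorphic to the lattice of admissible sets.

For the other direction, write $S_Y$ for the set of elements of $S$ that are not weakly above any member of $Y$. We claim $S_Y \in [W,S]$ whenever $Y$ is a single free element, or a proper subset of $B \cap S$ for a branching bundle $B$. Let $B'$ be an upper bundle with $\partial B' \subseteq S_Y$. Then $B'$ meets $S$, and the only elements of $B' \cap S$ missing from $S_Y$ are those in $Y$. If $Y$ is a free element of $B'$, then $B'$ also meets $W$. In all other cases $B' \cap S \not\subseteq Y$ by assumption. This proves the claim.

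Now let $[W,S]$ be a lattice and $B$ a branching bundle. The set $\partial B$ contains a free element. Suppose its choices have two maximal elements $a_1$ and $a_2$, and let $L$ be the least upper bound of $S_{\{a_1\}}$ and $S_{\{a_2\}}$. Every choice in $\partial B$ lies in one of these two sets. So $\partial B \subseteq L$ by Lemma~\ref{l:choice}, and $L$ contains some $x \in B$. Take $Y = \{x\}$. Since $x$ lies above both $a_1$ and $a_2$, the set $S_Y$ is an upper bound for $S_{\{a_1\}}$ and $S_{\{a_2\}}$ that omits $x$. This is a contradiction.
\end{proof}

\subsection{}

One half of Theorem~\ref{t:main} can now be proved.

\begin{prop} \label{p:build}
If $k \geq 2$ and $Q \in \C_k$, then $\Omega(Q)$ is a face of $\K P$ for a poset $P$ of rank at most $k$.
\end{prop}

\begin{proof}
Write $Q = Q(X)$ for a scheme of height at most $k$. Enlarge $X$ by a \emph{marker} $m_B$ for each block $B$ other than the root, and a \emph{connector} $e_{xy}$ for each pair of distinct root elements. Let $P$ be the poset generated by the relations
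$$a(B) \prec z \ \mbox{ and } \ m_B \prec z \quad (z \in B), \qquad\qquad x \prec e_{xy} \ \mbox{ and } \ y \prec e_{xy}.$$
Its rank is at most $k$. The markers keep different blocks in different bundles, so the upper bundles are the blocks other than the root and the individual connectors.

Every upper bundle lies above a root element. Hence the singletons $\{m_B\}$ form a tubing $T$, and $W = W_P$ is the set of markers. A member of $[W,P]$ consists of $W$, an admissible subset of $X$, and the connectors between the root elements of that subset. So $[W,P]$ is the face lattice of $Q$. Each member other than $W$ has one component containing all of its root elements, and its other components are single markers. By Proposition~\ref{p:piece}, $\Delta(T)$ is the order complex of $(W,P)$, and the face given by $T$ is $\Omega(Q)$.
\end{proof}

The other half rests on a rigidity statement. Let $F$ be a simple polytope of dimension $e \geq 2$, and let $\Gamma$ be a tree with $e$ vertices. We say $F$ has \emph{diagram} $\Gamma$ if its facets can be colored by the vertices of $\Gamma$ so that the following hold.
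\begin{enumerate}
\item Each vertex of $F$ lies in one facet of each color.
\item A 2-face that lies in facets of all colors except $i$ and $j$ has at least six sides if $i$ and $j$ are adjacent in $\Gamma$, and has four sides otherwise.
\end{enumerate}
For instance, coloring the faces of $Q$ by dimension shows that $\Omega(Q)$ has a path as its diagram.

\begin{prop} \label{p:rigid}
Suppose the face $F$ of $\K P$ given by a tubing $T$ has diagram $\Gamma$. Then $\Gamma$ is a path. If $F = \Omega(Q)$, then there is a node $s$ of $T$ for which $[W_s,s]$ is the face lattice of $Q$ or of $Q^*$.
\end{prop}

The proof is given in Section~\ref{s:proof}.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Since $\Omega(Q) = \Omega(Q^*)$, Proposition~\ref{p:build} gives one direction. Conversely, let $\Omega(Q)$ be a face of $\K P$, where $P$ has rank at most $k$. By Proposition~\ref{p:rigid}, the face lattice of $Q$ or $Q^*$ is an interval of $\F(P)$. By Proposition~\ref{p:lattice}, that polytope comes from a scheme of height at most $k$, and so it lies in $\C_k$.
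\end{proof}

\section{A Hierarchy of Associahedra} \label{s:family}
\subsection{}

Let $I$ be a segment, and write $\pyr(Q)$ for the join of $Q$ with a point. Let $R_1$ be a point, and put
$$R_{k+1} \ = \ \pyr(R_k) \times I.$$
Then $R_k$ has dimension $2k-2$. The polytope $R_2$ is a square, and $R_3$ is the prism over a square pyramid.

\begin{lem} \label{l:depth}
For $k \geq 2$, neither $R_k$ nor $R_k^*$ belongs to $\C_{k-1}$.
\end{lem}

\begin{proof}
A square is not a simplex, so let $k \geq 3$. The graph of $R_k$ consists of two copies of a graph on at least three vertices, joined by a perfect matching. Its complement is therefore connected. In a join of two nonempty polytopes, or in the polar of a product of two polytopes of positive dimension, the vertices split into two nonempty sets with all edges between them present. So $R_k$ is neither of these.

The polar of a join is a join. Hence $R_k^*$ is neither a proper join nor a product of two polytopes of positive dimension. By induction on $j$, every member of $\C_j$ other than a point is one or the other. So $R_k^*$ lies in no $\C_j$.

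Suppose $R_k \in \C_{k-1}$. Not being a proper join, it is a product of members of $\C_{k-2}$, and its facet $\pyr(R_{k-1})$ is a product of faces of these members. The apex of a pyramid is adjacent to every other vertex, so only one of those faces has positive dimension. Thus $\pyr(R_{k-1})$, and with it $R_{k-1}$, lies in $\C_{k-2}$. This contradicts the case $k-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rank}]
Begin with three vertices $c_1$, $m$ and $n$. Add one edge $f$ from $c_1$ to $n$, a pair $E_2$ of edges from $c_1$ to $m$, and a pair $D_2$ of loops at $c_1$. Choose $c_2 \in D_2$. For $j = 3, \dots, r$, add two pairs of $(j-1)$-cells:
\begin{enumerate}
\item a pair $D_j$, each attached by a map onto the closure of $c_{j-1}$;
\item a pair $E_j$, each attached by a map onto the union of the closures of $c_{j-1}$ and $f$.
\end{enumerate}
Then choose $c_j \in D_j$. Surjective attaching maps exist because both targets are finite connected complexes and the spheres have positive dimension.

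The face poset $P_r$ has rank $r$. Its upper bundles are $\{f\}$ and the pairs $D_j$ and $E_j$. It has $4r$ elements and $2r$ bundles, so $\K P_r$ has dimension $2r$.

Every element other than $m$ and $n$ lies weakly above $c_1$. Hence $T = \{\{m\},\{n\}\}$ is a tubing. With $W = \{m,n\}$, each $L \in (W, P_r)$ has exactly one component that is not a tube of $T$. By Proposition~\ref{p:piece}, $\Delta(T)$ is the order complex of $(W,P_r)$.

In this interval the only free element is $c_1$, the branching bundles are the $D_j$ and $E_j$, and $a(D_j) = a(E_j) = c_{j-1}$. Write $Z_j$ for the product of the polytopes of the blocks anchored at $c_j$. Then $Z_r$ is a point, and $Z_{j-1} = \pyr(Z_j) \times I$, where the two factors come from $D_j$ and $E_j$. By Proposition~\ref{p:lattice}, $[W,P_r]$ is the face lattice of $Z_1 = R_r$. So $\Omega(R_r)$ is a face of $\K P_r$.

For $r \geq 3$, Theorem~\ref{t:main} and Lemma~\ref{l:depth} show that $\Omega(R_r)$ is not a face of $\K P$ for any $P$ of rank less than $r$. For $r = 2$ this face is an octagon, while posets of rank one give only simplices.
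\end{proof}

\begin{rem}
If a CW-complex is not required, one may delete $n$ and $f$ and place each $E_j$ above $c_{j-1}$ and $m$. The same argument, with $T = \{\{m\}\}$, then gives an example of dimension $2r-1$.
\end{rem}

\subsection{}

Poset associahedra are not generalized permutohedra in general, and one may ask how they compare with the other finite reflection groups. The \emph{permutohedron} of such a group is the convex hull of a generic orbit.

\begin{cor} \label{c:coxeter}
The permutohedron of an irreducible finite Coxeter group is a face of a poset associahedron if and only if the group has type $A$ or $B$. In those cases rank two suffices.
\end{cor}

\begin{proof}
Assume the group has at least two generators, as otherwise the permutohedron is a segment. Types $A$ and $B$ give the omnitruncations of simplices and cubes, which lie in $\C_2$.

In general the permutohedron has the Coxeter graph as its diagram, so Proposition~\ref{p:rigid} excludes types $D$ and $E$. In each remaining type the permutohedron is $\Omega(Q)$, where $Q$ and $Q^*$ are regular polytopes \cite{cox}. Every 2-face of a member of $\C_k$ is a triangle or a square. This rules out the dodecahedron, the 120-cell, and the polygons with five or more sides. A member of $\C_k$ with no square face involves no proper product, and so is a simplex. This rules out the icosahedron, the 24-cell and the 600-cell. Now apply Theorem~\ref{t:main}.
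\end{proof}

The markers in Proposition~\ref{p:build} cannot be dispensed with, as the next result shows.

\begin{cor} \label{c:whole}
If $\K P = \Omega(Q)$ with $\dim Q \geq 2$, then $Q$ is a simplex. In particular, the permutohedron of type $B_n$, for $n \geq 2$, is a face of a poset associahedron but is not itself a poset associahedron.
\end{cor}

\begin{proof}
Apply Proposition~\ref{p:rigid} to the empty tubing, and then Proposition~\ref{p:lattice} to $[\emptyset, P]$. It suffices to show that no two branching bundles have the same anchor, for then the scheme involves only joins of points.

Suppose $a(B) = a(B') = a$ with $B \neq B'$. The choices weakly below $a$ form a chain. Let $Z$ be the lower set of all $y \in P$ such that every choice weakly below $y$ is weakly below $a$. It contains $\partial B$ and $\partial B'$.

We claim $Z$ is a chain. If not, take incomparable $y, y' \in Z$ with $|\partial y| + |\partial y'|$ least. An element of $\partial y' - \partial y$ would be incomparable to $y$ and give a smaller pair, and likewise with the roles exchanged. So $\partial y = \partial y'$. Then $y$ and $y'$ lie in one bundle, so both are choices, and both are weakly below $a$. This is impossible.

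Hence we may assume $\partial B \subsetneq \partial B'$. The least element $z$ of $\partial B' - \partial B$ satisfies $\partial z = \partial B$, so $z \in B$. Then $z$ is a choice in $\partial B'$ lying strictly above $a$, which contradicts $a = a(B')$.
\end{proof}

\section{Proofs} \label{s:proof}
\subsection{}

It remains to prove Proposition~\ref{p:rigid}. The difficulty is that a combinatorial equivalence need not distinguish nested pairs of tubes from disjoint pairs. We will tell them apart by the sizes of 2-faces.

For $L \in \F(P)$, let $\rho(L)$ be $|L|$ minus the number of upper bundles that meet $L$. An upper bundle cannot meet two disjoint lower sets, so $\rho(W_s)$ is the sum of $\rho$ over the children of $s$. For $W \subsetneq S$ in $\F(P)$, we have
\begin{equation} \label{e:rho}
\rho(S) - \rho(W) \ = \ \#\{\mbox{free elements}\} \ + \sum_{B \ \mathrm{branching}} \big(|B \cap S| - 1\big) \ \geq \ 1.
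\end{equation}

\begin{lem} \label{l:one}
If $T$ is a maximal tubing, then $\rho(s) - \rho(W_s) = 1$ for every node $s$.
\end{lem}

\begin{proof}
The sum of these differences over all nodes telescopes to $\rho(P) = n - b + 1$. By Theorem~\ref{t:dfrs} there are exactly $n-b+1$ nodes, and each difference is positive by \eqref{e:rho}.
\end{proof}

\begin{lem} \label{l:polygon}
Let $t_1$ and $t_2$ be distinct tubes of a maximal tubing $T$, and let $G$ be the 2-face given by $T' = T - \{t_1,t_2\}$.
\begin{enumerate}
\item If $t_1$ and $t_2$ are not siblings, and neither is the parent of the other, then $G$ has four sides.
\item If they are siblings, then $G$ has at most five sides. If it has four, then at some vertex of $G$ one of the two tubes outside $T'$ is the parent of the other.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Here $t_1$ and $t_2$ lie in different factors of the join in Proposition~\ref{p:piece}(1). The complex $\Delta(T')$ is a cycle, and a cycle that is the join of two nonempty complexes has length four.

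(2) Let $s$ be the common parent. The cycle $\Delta(T')$ has the edge $\{t_1,t_2\}$ in its factor $\Delta_s(T')$, and so equals that factor. Let $W$ be the union of the children of $s$ in $T'$. By Lemma~\ref{l:one}, $\rho(s) - \rho(W) = 3$. We claim that the open interval $(W,s)$ has at most six elements.

Let $b_i$ be a minimal element of $t_i - W$. Then $b_1$ and $b_2$ are distinct free elements for $[W,s]$. By \eqref{e:rho} there are two cases. In each we use Lemma~\ref{l:choice}, together with the fact that every $L \in (W,s)$ contains a free element.

\emph{Three free elements and no branching bundle.} Each $L \in (W,s)$ is determined by a nonempty proper subset of the free elements, and there are six such subsets.

\emph{Two free elements and one branching bundle $B$, with $|B \cap s| = 2$.} Each $L$ is determined by $L \cap \{b_1,b_2\}$ and $L \cap B$. The only choices that can lie in $\partial B$ are $b_1$ and $b_2$, so whether $L$ contains $\partial B$ depends only on $L \cap \{b_1,b_2\}$. If $L$ contains both $b_1$ and $b_2$, then it meets $B$, and since $L \neq s$ there are at most two possibilities. If $b_i$ is the only free element in $L$, there are at most three possibilities when $\partial B \subseteq W \cup t_i$, and at most one otherwise. We cannot have $\partial B \subseteq W \cup t_i$ for both values of $i$, because these two sets intersect in $W$ and $B$ is new. The total is at most $2+3+1 = 6$, proving the claim.

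By Proposition~\ref{p:piece}(2), the number of sides of $G$, plus the number of vertices of $G$ at which the two tubes outside $T'$ are disjoint, is at most six. The vertex $T$ is of this kind, so $G$ has at most five sides. If $G$ has four sides, then the two tubes are nested at two or more of its vertices. Both tubes lie in $\Delta_s(T')$, so no tube of $T'$ is between them, and the larger is the parent of the smaller.
\end{proof}

\subsection{}

\begin{proof}[Proof of Proposition~\ref{p:rigid}]
Let $e = \dim F$. The facets of $F$ are the vertices of $\Delta(T)$, so these tubes are colored. A vertex of $F$ is a maximal tubing $T \cup M$, where $M$ has one tube of each color.

\emph{Step 1: Adjacent colors are parent and child.} Let $H$ be the graph on $M$ that joins two tubes when one is the parent of the other in $T \cup M$. This is a forest, so it has at most $e-1$ edges. If two tubes of $M$ have colors adjacent in $\Gamma$, then removing them gives a 2-face with at least six sides, and so they are adjacent in $H$ by Lemma~\ref{l:polygon}. Since $\Gamma$ has $e-1$ edges, the coloring is an isomorphism from $H$ to $\Gamma$. This holds at every vertex of $F$.

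\emph{Step 2: Each $M$ is a chain.} The graph $H$ is connected. If $M$ is not a chain, then some tube of $M$ has two children $t_1, t_2 \in M$. By Step 1, their colors $i$ and $j$ are not adjacent in $\Gamma$. So the 2-face obtained by removing them has four sides. By Lemma~\ref{l:polygon}(2), it has a vertex at which the tubes of colors $i$ and $j$ are parent and child. This contradicts Step 1 at that vertex. Hence $M$ is a chain, and $\Gamma \cong H$ is a path.

\emph{Step 3: The face is an interval.} No tube of $T$ lies between consecutive members of $M$, so $M$ is contained in a single factor $\Delta_s(T)$. As $M$ is a maximal simplex of the join, $\Delta(T) = \Delta_s(T)$. By Step 2, no simplex of this complex has two disjoint members. Parts (2) and (3) of Proposition~\ref{p:piece} now identify $\Delta(T)$ with the order complex of $(W_s,s)$. All maximal chains of this interval have $e$ elements, so each element has the same position in every maximal chain containing it.

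\emph{Step 4: The order is recovered.} Suppose $F = \Omega(Q)$, with facets colored by dimension. Step 3 gives a bijection between $(W_s,s)$ and the nonempty proper faces of $Q$, which preserves comparability in both directions. By Step 1, at each vertex of $F$ the element in position $i$ has dimension $i-1$ for all $i$, or has dimension $e-i$ for all $i$.

Adjacent vertices of $F$ share $e-1$ elements. If they followed different rules, the position of each shared element would satisfy $i-1 = e-i$. This equation has no solution when $e = 2$, and has fewer than $e-1$ solutions when $e \geq 3$. Since the graph of $F$ is connected, one rule holds at all vertices. The bijection therefore preserves or reverses order. Adding the least and greatest elements shows that $[W_s,s]$ is the face lattice of $Q$ or of $Q^*$.
\end{proof}

\end{document}
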